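\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\C{\mathcal C}
\def\W{\mathcal W}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}
\title[Sharp thresholds for quasi-invariance]{Sharp thresholds for the quasi-invariance of gaussian measures under fractional BBM flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the transport of the gaussian measures $\mu_s$ by the periodic BBM equation with dispersion of order $\gamma>0$. In the whole range of parameters where we construct the flow, $\mu_s$ is quasi-invariant if and only if $\gamma>1/2$ and either $s>2-3\gamma/2$ or $s=0$. In all other cases, endpoints included, the transported measure is singular at every nonzero time. In the quasi-invariant cases with $\gamma\geq1$ the flow is almost surely global. In the remaining cases the statements concern the local flow.
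\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Consider real, zero mean solutions on $\R/2\pi\Z$ of
\begin{equation}\label{eq}
\partial_tu+\partial_t|D_x|^\gamma u+\partial_xu+\partial_x(u^2)=0,\qquad\gamma>0 .
\end{equation}
This is the BBM equation when $\gamma=2$ and the Benjamin--Ono--BBM equation when $\gamma=1$. For $s\in\R$, let $\mu_s$ be the law of
$$
u_0(x)=\sum_{n\neq0}\frac{g_n}{|n|^{s+\gamma/2}}e^{inx},
$$
where $(g_n)_{n>0}$ are independent standard complex gaussians and $g_{-n}=\overline{g_n}$.

Tzvetkov \cite{Tz} proved that, for $\gamma>4/3$ and integer $s\geq\gamma/2$, the image of $\mu_s$ under the flow is absolutely continuous with respect to $\mu_s$. One then calls $\mu_s$ quasi-invariant. He did not optimize these conditions, and he asked for situations in which the image is singular. We find the optimal conditions on $\gamma$ and $s$, and we show that singularity takes over as soon as they fail.

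\subsection{Statement of the results}
Throughout the paper,
$$
\alpha=s+\frac\gamma2,\qquad\sigma=\alpha-\frac12,\qquad\delta=\sigma+\gamma-1 .
$$
Typical data have just under $\sigma$ derivatives. We call $(\gamma,s)$ \emph{admissible} if
$$
\gamma\geq1\ \text{ and }\ \alpha>\max\Big(\frac14,\frac{5-2\gamma}6\Big),
\qquad\text{or}\qquad
0<\gamma<1\ \text{ and }\ \alpha>2-\gamma .
$$
For admissible parameters and $\mu_s$-almost every $u_0$, Section~\ref{flows} provides a maximal solution $\Phi(t)u_0$. It is unique in the class described there, and it is the limit of its Galerkin approximations. Let $\W_t$ be the set of data whose solution exists up to time $t$. Then $\mu_s(\W_t)\to1$ as $t\to0$. We put
$$
\mu_s^t=\Phi(t)_*(\one_{\W_t}\mu_s).
$$

\begin{theorem}\label{main}
Let $\gamma\geq1$ and let $(\gamma,s)$ be admissible.
\begin{enumerate}
\item If $s>2-\frac{3\gamma}2$ or $s=0$, then the solution is almost surely global and $\mu_s^t\ll\mu_s$ for every $t\in\R$.
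\item If $s\leq2-\frac{3\gamma}2$ and $s\neq0$, then $\mu_s^t\perp\mu_s$ for every $t\neq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{weak}
Let $0<\gamma<1$ and $s>2-\frac{3\gamma}2$.
\begin{enumerate}
\item If $\gamma>\frac12$, then $\mu_s^t\ll\mu_s$ for every $t\in\R$.
\item If $\gamma\leq\frac12$, then $\mu_s^t\perp\mu_s$ for every $t\neq0$.
\end{enumerate}
\end{theorem}

Thus for smooth data, say $s\geq2$, the sharp form of the condition $\gamma>4/3$ is $\gamma>1/2$. For $\gamma\geq7/4$, Theorem~\ref{main}(1) covers every $\alpha>1/4$. This is all one can ask for, since the square of $u_0$ cannot be defined modulo constants when $\alpha\leq1/4$ (see \cite{F1,F3}). For $1\leq\gamma<7/4$, the admissible range contains a neighbourhood of the threshold $s=2-3\gamma/2$.

The condition $s>2-3\gamma/2$ reads $\delta>1/2$, and both thresholds have a simple explanation. At frequency $N$, interactions of three comparable frequencies create correlations of relative size $N^{-\delta}$, unless $s=0$. Interactions with low frequencies create correlations of relative size $N^{-\gamma}$. Since there are about $N$ modes in a dyadic block, correlations of size $N^{-1/2}$ or more can be detected.

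\subsection{Comparison with earlier results}
Genovese, Luc\`a and Tzvetkov \cite{GLT1} proved quasi-invariance for $1<\gamma\leq2$ and $s>\max(\frac\gamma2,\frac{3-\gamma}2)$. They also treated $s=0$, $\gamma>1$, where an equivalent measure is invariant. For $\gamma=1$ they obtained $s>1$ in \cite{GLT2}, and Forlano \cite{F2} reached $s>1/2$. Apart from $s=0$, these results all concern $\gamma\geq1$ and data of finite energy, that is $s>1/2$.

Forlano \cite{F2} conjectured singularity for $\gamma=1$ and $0<s\leq1/2$. Theorem~\ref{main}(2) proves this for as long as the solutions exist. In \cite{F3} he proved almost sure global existence for $\gamma=2$ and $\alpha>1/4$, and asked whether quasi-invariance holds in that range. Theorem~\ref{main}(1) gives a positive answer in the zero mean setting of \cite{Tz}. Our proof of global existence is different from his. For deterministic global results below the energy space, see \cite{WZ}.

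The first transition from quasi-invariance to singularity for a Hamiltonian PDE was found by Coe and Tolomeo \cite{CT}, for the Szeg\H o equation. Their result excludes the threshold regularity and a countable set of times. Their heuristic variance criterion, applied in \cite{F2} to $\gamma=1$, guided the present work. Singularity results for other equations appear in \cite{Coe,dSL,NT}.

We use several known ideas. The change of variables and the Yudovich type argument of Section~\ref{evol} come from \cite{Tz}. The weights of Section~\ref{energy} are those of the $I$-method \cite{CKSTT}. Globalization by means of a measure goes back to Bourgain \cite{B94}, and was carried out with quasi-invariant measures in \cite{FT,Kn}. The local theory adapts \cite{B96,DPD,F1,GLT1} for $\gamma\geq1$ and \cite{LPS} for $\gamma<1$. Linearizing around a solution which is independent of the modes under study is an idea of Bringmann \cite{Br} and Deng, Nahmod and Yue \cite{DNY}.

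\subsection{Organization of the paper}
Section~\ref{flows} constructs the flows. Section~\ref{energy} contains the energy and large deviation estimates, and Section~\ref{evol} proves part (1) of both theorems. Section~\ref{tools} collects tools for singularity. They are applied in Sections~\ref{sing1} and~\ref{sing2} to prove part (2) of Theorems~\ref{main} and~\ref{weak} respectively.

\subsection{Notation}
We write $\mu=\mu_s$ and give the torus total mass one. Set
$$
\varphi(\xi)=\frac{\xi}{1+|\xi|^\gamma},\qquad J=i\varphi(D),\qquad S(t)=e^{-tJ},
$$
so that \eqref{eq} reads $\partial_tu+J(u+u^2)=0$. The group $S(t)$ preserves $\mu$. By the symmetry $(t,x)\mapsto(-t,-x)$ we may assume $t>0$.

The letters $N,L$ denote dyadic integers, and $\pi_N$ is the projector on the frequencies $|n|\leq N$. Fix a smooth even $\zeta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$, and put $\zeta_K=\zeta(D/K)$.

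We write $\C^\rho=B^\rho_{\infty,\infty}$ and use the following standard facts \cite{BCD}. Multiplication maps $\C^\rho\times\C^{\rho'}$ to $\C^{\min(\rho,\rho')}$ if $\rho+\rho'>0$ and $\rho\rho'\neq0$. One has $\|f^2\|_X\lesssim\|f\|_{L^\infty}\|f\|_X$ for $X=\C^\rho$ or $H^\rho$, $\rho>0$. The operator $J$ maps $\C^\rho$ to $\C^{\rho+\gamma-1}$. If $\gamma\geq1$, it is also bounded on $L^p$, $1<p<\infty$.

Finally, we use the Maurey--Pisier inequality \cite{Pi}. For the standard gaussian measure on $\R^d$, with $C$ independent of $d$,
\begin{equation}\label{MP}
\|f-\E f\|_{L^p}\leq C\sqrt p\,\|\nabla f\|_{L^p},\qquad p\geq2 .
\end{equation}

\section{The flows and their approximations}\label{flows}
Let $\Phi_K(t)$ be the flow of
\begin{equation}\label{trunc}
\partial_tu+J\big(u+\zeta_K(\zeta_Ku)^2\big)=0 .
\end{equation}
It acts as $S(t)$ on the frequencies $|n|>K$. On the remaining ones it is an ODE which conserves $\sum_{|n|\leq K}(1+|n|^\gamma)|\hat u(n)|^2$, so it is global. This ODE is divergence free: since $\hat u(0)=0$, the complex derivative of its $n$-th component with respect to $\hat u(n)$ is $-i\varphi(n)$.

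\subsection{The case $\gamma\geq1$}
Put $\bar\sigma=\min(\sigma,2\sigma)$. Since $J$ annihilates constants, squares are understood modulo constants in this subsection.

\begin{lemma}\label{gauss}
Let $\alpha>1/4$ and let $f=\sum_{n\neq0}c_ng_ne^{inx}$ be real, with $|c_n|\leq|n|^{-\alpha}$. For $\eps>0$ and $p<\infty$, the pair $(\zeta_Kf,(\zeta_Kf)^2)$ converges in $L^p(\Omega;\C^{\sigma-\eps}\times\C^{\bar\sigma-\eps})$. Its norm is bounded uniformly in $K$ and $(c_n)$.
\end{lemma}
\begin{proof}
The Fourier coefficients of $(\zeta_Kf)^2$ of nonzero index $n$ are orthogonal, and their variances are bounded by a multiple of
\begin{equation}\label{conv}
\sum_{k\neq0,n}|k|^{-2\alpha}|n-k|^{-2\alpha}\lesssim|n|^{-1-2\bar\sigma+\eps}.
\end{equation}
Hypercontractivity and the Sobolev embedding give the bound, and dominated convergence gives the convergence. The same argument applies to $\zeta_Kf$.
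\end{proof}

Let $z(\tau)=S(\tau)u_0$. By Fubini's theorem, almost surely $z\in C(\R;\C^{\sigma-\eps})$ and $z^2\in L^1_{loc}(\R;\C^{\bar\sigma-\eps})$ for all $\eps>0$. From now on $K$ runs through a sequence along which $(\zeta_Kz)^2$ converges almost surely in these spaces. Admissibility allows us to fix $\rho$ with
\begin{equation}\label{rho}
\max(0,-\sigma)<\rho<\bar\sigma+\gamma-1 .
\end{equation}
We look for $u=z+v$, where
\begin{equation}\label{duh}
v(t)=-\int_0^tS(t-\tau)J(z^2+2zv+v^2)\,d\tau .
\end{equation}
The products $zv$ and $v^2$ are bounded in $\C^{\rho+1-\gamma}$ when $v$ is bounded in $\C^\rho$. A contraction argument therefore gives a unique maximal solution $v$, continuous in $\C^\rho$, which exists as long as its norm stays bounded.

A bound on $v$ for one $\rho$ in the range \eqref{rho} implies a bound for all of them. For $\sigma\leq0$ this is read off \eqref{duh}. For $\sigma>0$ it follows from the tame estimate for $u^2$ and Gronwall's lemma. The same holds for $v_K=\Phi_K(\cdot)u_0-z$, uniformly in $K$.

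When $\sigma>0$, equation \eqref{eq} is simply an ODE with a polynomial vector field in $\C^{\sigma'}$, $0<\sigma'<\sigma$. Hence $\W_t$ is open in that space, and the solution is a real analytic function of $u_0\in\W_t$.

\subsection{The case $\gamma<1$}
Let $3/2-\gamma<r<\sigma$.
\begin{lemma}\label{hyp}
For $q\geq0$, smooth solutions of \eqref{eq} or \eqref{trunc} satisfy
\begin{equation}\label{en1}
\Big|\frac d{dt}\|u\|_{H^q}^2\Big|\lesssim\|u\|_{H^r}\|u\|_{H^q}^2 .
\end{equation}
For $0\leq q\leq r+\gamma-1$, real $b$ and real zero mean $w$,
\begin{equation}\label{en2}
|\langle J(bw),w\rangle_{H^q}|\lesssim\|b\|_{H^r}\|w\|_{H^q}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $g(\xi)=\varphi(\xi)|\xi|^{2q}$ is odd, and $|g'(\xi)|\lesssim|\xi|^{2q-\gamma}$ for $|\xi|\geq1$. Both left-hand sides are sums over $n_1+n_2+n_3=0$. Note that $|n|^{1-\gamma-r}\in\ell^2$.

In \eqref{en1} the symmetrized symbol is $g(n_1)+g(n_2)+g(n_3)$. For $|n_1|\geq|n_2|\geq|n_3|$ it is $O(|n_3|^{1-\gamma}|n_1|^q|n_2|^q)$, and Young's inequality concludes.

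In \eqref{en2} the symbol is $g(n_1)+g(n_2)$, where $n_3$ is the frequency of $b$ and we may assume $|n_1|\geq|n_2|$. If $|n_1|\leq2|n_2|$, it obeys the previous bound. Otherwise $|n_3|\sim|n_1|$, and the symbol is $O(|n_1|^q|n_3|^r|n_2|^{q+1-\gamma-r})$. Young's inequality concludes again.
\end{proof}

By \eqref{en1}, the solutions of \eqref{trunc} are bounded in $H^r$ on a time interval independent of $K$. By \eqref{en2} with $q=0$, they form a Cauchy sequence in $L^2$, and their limit is the only solution bounded in $H^r$. This defines the maximal solution. By \eqref{en1} and interpolation, its lifespan does not depend on $r$, and it is continuous in $H^r$ for all $r<\sigma$.

Suppose that $u_0\in\W_t$, and consider either the truncated solutions or solutions whose data converge to $u_0$ in $H^r$. Take $3/2-\gamma<r'<r$. As long as they are bounded in $H^{r'}$, they are bounded in $H^r$ by \eqref{en1} and converge to $u$ in $L^2$ by \eqref{en2}. They then converge in $H^{r'}$. By a continuity argument, all of this holds on $[0,t]$.

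Estimate \eqref{en2} and Galerkin's method also show that, for $b\in C([0,t];H^r)$, the equation $\partial_\tau w+J(bw)=0$ has a propagator bounded on $H^q$ for $0\leq q\leq r+\gamma-1$.

\subsection{Approximation}
\begin{lemma}\label{approx}
For almost every $u_0\in\W_t$ and all $\eps>0$, we have $\Phi_K(\cdot)u_0\to\Phi(\cdot)u_0$ in $C([0,t];H^{\sigma-\eps})$. If $\gamma\geq1$, almost every $u_0$ with $\liminf_K\|v_K\|_{C([0,t];\C^\rho)}<\infty$ belongs to $\W_t$.
\end{lemma}
\begin{proof}
The case $\gamma<1$ was just treated. Let $\gamma\geq1$ and $u_0\in\W_t$. Take $\rho'<\rho$, both in the range \eqref{rho}. Then
$$
J\big(\zeta_K(\zeta_Kz+\zeta_Kv)^2-(z+v)^2\big)\to0\quad\text{in }L^1([0,t];\C^{\rho'}).
$$
Gronwall's lemma and a continuity argument give $v_K\to v$ in $C([0,t];\C^{\rho'})$, which proves the first claim. Under the hypothesis of the second claim, this convergence bounds $v$ on the part of $[0,t]$ where it exists. Hence $v$ does not blow up there.
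\end{proof}

\section{An energy estimate and a large deviation bound}\label{energy}
In this section and the next one, we are under the hypotheses of part (1) of either theorem. Thus $\gamma>1/2$, and either $s=0$ or $\min(\gamma,2\alpha,\delta)>1/2$. For $N\geq1$ set
$$
m_N(n)=\max(|n|,N)^{2s},\qquad\lambda_N(n)=(1+|n|^\gamma)m_N(n),
$$
$$
e_L(u)=\sum_{0<n\leq L}\lambda_N(n)|\hat u(n)|^2 .
$$
Let $\nu_N$ be the law of $\sum\lambda_N(n)^{-1/2}g_ne^{inx}$. Below frequency $N$, the weight $\lambda_N$ is a multiple of that of the conserved energy. Since $\sum n^{-2\gamma}<\infty$, Kakutani's theorem shows that $\nu_N$ is equivalent to $\mu$. Under $\nu_N$, $e_L$ is a sum of $L$ independent standard exponential variables. Hence
\begin{equation}\label{chi}
\nu_N(e_L>x)\leq2^Le^{-x/2},\qquad\|e_L\|_{L^p(\nu_N)}\lesssim L+p .
\end{equation}

Let $Q(u)=\frac d{dt}e_K(\Phi_K(t)u)|_{t=0}$. After symmetrization,
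$$
Q(u)=\frac i3\sum_{n_1+n_2+n_3=0}\Psi\prod_{j=1}^3\zeta(n_j/K)\hat u(n_j),\qquad\Psi=\sum_{j=1}^3n_jm_N(n_j).
$$
The symbol $\Psi$ vanishes if $\max|n_j|\leq N$. Thus $Q=\sum_{L>N}Q_L$, where $Q_L$ collects the terms with $L/2<\max|n_j|\leq L$. We regard $Q_L$ as a cubic form in the vector $X=(\lambda_N(n)^{1/2}\hat u(n))_{0<n\leq L}$, which satisfies $|X|^2=e_L$.

\begin{proposition}\label{cubic}
There is $\kappa>1/2$ such that, uniformly in $K$ and $N<L$, the symmetric trilinear form associated with $Q_L$ has norm $O(L^{-\kappa})$, and
$$
\|\nabla_XQ_L\|_{L^2(\nu_N)}\lesssim L^{1/2-\kappa}.
$$
\end{proposition}
\begin{proof}
If $s=0$ then $Q=0$. Otherwise take $1/2<\kappa<\min(\gamma,2\alpha,\delta)$. Let $|n_1|\geq|n_2|\geq|n_3|=k$, and put $a=\Psi\prod\lambda_N(n_j)^{-1/2}$. The frequencies $n_1,n_2$ have opposite signs and size about $L$. The mean value theorem gives $|\Psi|\lesssim k(L^{2s}+m_N(k))$.

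If $s>0$, then $k^{2s}\leq m_N(k)\leq L^{2s}$, and so $|a|^2\lesssim L^{-2\gamma}k^{2-2\alpha}$. If $s<0$, then $L^{2s}\leq m_N(k)\leq k^{2s}$, and so $|a|^2\lesssim L^{-4\alpha}k^{2+2\alpha-2\gamma}$. In both cases
$$
\sup_{n_1}\sum_{n_3}|a|^2\lesssim(L^{-2\gamma}+L^{-4\alpha}+L^{-2\delta})\log L\lesssim L^{-2\kappa}.
$$
The Cauchy--Schwarz inequality, first in $n_3$ and then in $n_1$, gives the first claim.

No two of the $n_j$ are opposite, since none of them vanishes. Hence $Q_L$ belongs to the third Wiener chaos, and $\E|\nabla Q_L|^2\sim\E|Q_L|^2\lesssim\sum|a|^2\lesssim L^{1-2\kappa}$.
\end{proof}

Fix $\eps>0$ such that $\eta=\kappa-\frac12-\frac\eps2>0$. For $R\geq1$, define
$$
\mathcal D=\{u:\ e_L(u)\leq RL^{1+\eps}\text{ for all }L\geq N\}.
$$
\begin{lemma}\label{LD}
For $p\geq2$ one has $\|\one_{\mathcal D}Q\|_{L^p(\nu_N)}\leq C_R\,p\,N^{-\eta}$.
\end{lemma}
\begin{proof}
On $\mathcal D$ we have $|Q_L|\lesssim L^{-\kappa}e_L^{3/2}\leq R^{1/2}L^{-\eta}e_L$. For $L\leq p$, \eqref{chi} then gives $\|\one_{\mathcal D}Q_L\|_{L^p}\lesssim_RpL^{-\eta}$.

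For $L>p$, apply \eqref{MP} to $Q_L$ and then to $|\nabla Q_L|$. The Hessian of $Q_L$ has operator norm $O(L^{-\kappa}e_L^{1/2})$, so
$$
\|Q_L\|_{L^p}\lesssim\sqrt p\,\big(L^{1/2-\kappa}+\sqrt p\,L^{-\kappa}\|e_L^{1/2}\|_{L^p}\big)\lesssim pL^{1/2-\kappa}.
$$
It remains to sum over $L>N$.
\end{proof}

\section{Evolution of the measures and global existence}\label{evol}
Let $A_t^K$ be the set of $u$ such that $\Phi_K(\tau)u\in\mathcal D$ for all $\tau\in[0,t]$.
\begin{lemma}\label{yud}
Put $M=\exp(C'_RtN^{-\eta})$, with $C_R'=eC_R$. For every Borel set $B$,
$$
\nu_N\big(A_t^K\cap\Phi_K(t)^{-1}B\big)\leq e^2\nu_N(B)^{1/M}.
$$
\end{lemma}
\begin{proof}
Let $A$ be the set on the left, which we may assume to have positive measure. Liouville's theorem and the rotation invariance of the high modes give, as in \cite[Section~4]{Tz},
$$
y(\tau):=\nu_N(\Phi_K(\tau)A)=\int_Ae^{e_K(u)-e_K(\Phi_K(\tau)u)}\,d\nu_N(u).
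$$
Hence $y'=-\int_{\Phi_K(\tau)A}Q\,d\nu_N$. By Lemma~\ref{LD}, $|y'|\leq C_RpN^{-\eta}y^{1-1/p}$ for all $p\geq2$. Choose $p=p(\tau)=2-\log y(\tau)$. Then $y^{-1/p}\leq e$, so $|p'|\leq C_R'N^{-\eta}p$ and $p(0)\geq p(t)/M$. Since $y(t)\leq\nu_N(B)$, the lemma follows.
\end{proof}

\subsection{Absolute continuity}
Take $N=1$, and note that $e_L(u)\lesssim L^{1+\eps}\|u\|^2_{H^{\sigma-\eps/2}}$. By Lemma~\ref{approx}, up to a null set $\W_t$ is the union over $R$ of the sets
$$
\W_{t,R}=\W_t\cap\liminf_KA^K_t .
$$
Let $O$ be open in $H^{\sigma-\eps}$. Lemmas~\ref{approx} and~\ref{yud} and Fatou's lemma give
$$
\nu_1\big(\W_{t,R}\cap\Phi(t)^{-1}O\big)\leq e^2\nu_1(O)^{1/M}.
$$
By outer regularity this extends to Borel sets. Since $\nu_1$ is equivalent to $\mu$, we get $\mu_s^t\ll\mu$. This proves Theorem~\ref{weak}(1), and Theorem~\ref{main}(1) except for global existence.

\subsection{Global existence}
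Let $\gamma\geq1$. If $s>1/2$, the data belong to some $H^r$ with $r>\gamma/2$. Equation \eqref{eq} is globally well-posed in these spaces, by \cite[Proposition~1.1]{Tz} for $\gamma>1$ and by \cite{ASB} for $\gamma=1$. The tame estimate then gives $\mu(\W_t)=1$.

Suppose now that $s\leq1/2$. Fix $t$, take $R=1$, and let $N$ be so large that $M\leq2$. Integrating Lemma~\ref{yud} over the level sets of a function $f\geq0$, we obtain
\begin{equation}\label{L3}
\int_{A^K_\tau}f(\Phi_K(\tau)u)\,d\nu_N\leq e^2\int_0^\infty\nu_N(f>x)^{1/2}dx\lesssim\|f\|_{L^3(\nu_N)},\qquad\tau\leq t .
\end{equation}

We first bound the probability of leaving $\mathcal D$. For $L\geq N$ let $B_L=\{e_L>L^{1+\eps}/2\}$, and let $\dot e_L$ be the derivative of $e_L$ along \eqref{trunc}. By \eqref{chi}, $\nu_N(B_L)\leq e^{-cL^{1+\eps}}$. By Lemma~\ref{gauss}, $\|\dot e_L\|_{L^6(\nu_N)}\lesssim L^C$ uniformly in $K$.

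Suppose that $u$ belongs to no $B_L$ and that $u\notin A^K_t$. For $L\geq K$ the quantity $e_L-e_K$ is conserved, so only finitely many of the constraints defining $\mathcal D$ can be reached on $[0,t]$. At the first exit time, some $e_L$ has therefore risen to $L^{1+\eps}$. Consequently
$$
\sum_{L\geq N}\int_0^t\one_{A^K_\tau}(u)\,(\one_{B_L}|\dot e_L|)(\Phi_K(\tau)u)\,d\tau\geq\frac12 .
$$
Using \eqref{L3} and H\"older's inequality, we get
\begin{equation}\label{exit}
\nu_N\big((A^K_t)^c\big)\lesssim(1+t)e^{-c'N^{1+\eps}}\quad\text{uniformly in }K .
\end{equation}

Next we return to $\nu_1$. Since $N^N\leq e^NN!$, we have
$$
\frac{d\nu_1}{d\nu_N}=\prod_{0<n\leq N}\Big(\frac nN\Big)^{2s}e^{(\lambda_N(n)-\lambda_1(n))|\hat u(n)|^2}\leq e^{2|s|N+e_N(u)} .
$$
Because $s\leq1/2$, the $\nu_1$-mean of $e_N$ is $\sum_{n\leq N}(N/n)^{2s}\lesssim N\log N$. So the density is at most $\exp(CN^{1+\eps/2})$, outside a set whose $\nu_1$-measure tends to $0$. Together with \eqref{exit}, this shows that
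\begin{equation}\label{exit2}
\lim_{N\to\infty}\sup_K\nu_1\big((A^K_t)^c\big)=0 .
\end{equation}

Finally, with squares taken modulo constants,
$$
\|v_K\|_{C([0,t];\C^\rho)}\lesssim\int_0^t\|(\zeta_K\Phi_K(\tau)u_0)^2\|_{\C^{\rho+1-\gamma}}\,d\tau .
$$
Here $\rho+1-\gamma<\bar\sigma$. By \eqref{L3} and Lemma~\ref{gauss}, the $\nu_N$-integral of this quantity over $A_t^K$ is at most $C(N,t)$. Since $\nu_1\ll\nu_N$, it follows from \eqref{exit2} that the norms of the $v_K$ are bounded in $\nu_1$-probability. Their lower limit is then almost surely finite, and Lemma~\ref{approx} gives $\mu(\W_t)=1$. Theorem~\ref{main}(1) is proved.

\section{Tools for singularity}\label{tools}
From now on, $o(1)$ denotes a quantity tending to $0$ in probability as $N\to\infty$, on the set of data under consideration. We write $X_N\preceq N^a$ if $N^{-a-\eps}X_N=o(1)$ for every $\eps>0$. We write $X_N\prec N^a$ if $X_N\preceq N^{a'}$ for some $a'<a$. Bounds on time dependent functions are uniform on $[0,t]$ unless a time norm is indicated.

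The following criterion requires only weak convergence. This is what allows us to reach the endpoints.

\begin{lemma}\label{crit}
Let $A\subset\W_t$ be measurable. Let $F_N$ and $Y_N$ tend weakly to $0$ in $L^2(\mu)$. Suppose that on $A$
$$
F_N\circ\Phi(t)=Y_N+c+o(1),
$$
where the measurable function $c$ is almost everywhere nonzero on $A$. Then $\Phi(t)_*(\one_A\mu)\perp\mu$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which the error tends to $0$ almost everywhere on $A$. By Mazur's lemma, there are convex combinations $(\tilde F_k,\tilde Y_k)$ of the pairs $(F_N,Y_N)$, $N\geq k$, which tend to $0$ in $L^2\times L^2$. We may assume that they do so almost everywhere. The set $\{\tilde F_k\to0\}$ then has full $\mu$-measure, while $\tilde F_k\circ\Phi(t)\to c\neq0$ almost everywhere on $A$.
\end{proof}

It is enough to apply the lemma to countably many sets covering $\W_t$. To check weak convergence, we use that cylindrical functions are dense. Thus a bounded sequence in $L^2(\mu)$ tends weakly to $0$ if its conditional expectation given any fixed finite set of modes eventually vanishes.

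\begin{lemma}\label{zero}
Let $e$ be $\cos nx$ or $\sin nx$. Let $f$ be a measurable map from $\W_t$ to a separable Banach space, differentiable in the direction $e$. Then $\partial_ef=0$ almost everywhere on $\{f=0\}$.
\end{lemma}
\begin{proof}
On each line directed by $e$, the points where $f=0$ and $\partial_ef\neq0$ are isolated, hence countable. Apply Fubini's theorem.
\end{proof}

\section{Singularity below the regularity threshold}\label{sing1}
We prove Theorem~\ref{main}(2). Here $\gamma\geq1$, $0<\delta\leq1/2$, $\sigma\leq1/2$ and $s\neq0$. We often use the identity $1-\gamma=\sigma-\delta$.

\subsection{A cubic observable}
Let $\Lambda_1=[1,1.1]$ and $\Lambda_2=[2,2.2]$. Let $h_j$ be the part of $u_0$ with frequencies in $N\Lambda_j$, and put $h=2\operatorname{Re}(h_1+h_2)$. Take smooth functions $\chi_j$, positive in the interior of $\Lambda_j$ and zero elsewhere, and set $P_j=\chi_j(D/N)$. The letter $P$ stands for either of these operators. For a character $\psi=e^{ikx}$ to be chosen, define
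$$
F_N(u)=N^{3\sigma+\delta}\int\psi\,(P_1u)^2\,\overline{P_2u}\,dx .
$$
Let $T$ be the symmetric real-trilinear form with $T(u,u,u)=F_N(u)$.

For finite $p$, every moment of $N^\sigma\|h\|_{L^p}$ is bounded. The variances of the modes of $h$ are $O(N^{-2\alpha})$. Hence \eqref{MP} with exponent $2$ has the following consequence. Suppose that a $d$-linear form $Y$ satisfies $|Y(k_1,\dots,k_d)|\leq B\|k_j\|_{L^2}\prod_{i\neq j}\|k_i\|_{L^6}$ for each $j$. Then
\begin{equation}\label{V}
\big(\operatorname{Var}Y(h,\dots,h)\big)^{1/2}\lesssim BN^{-d\sigma-1/2}.
\end{equation}
In particular, $F_N(u_0)=T(h,h,h)$ is centred and has $L^2(\mu)$ norm $O(N^{\delta-1/2})$. So $F_N$ tends weakly to $0$.

The drift of $F_N$ will come from the stationary field
$$
\Xi_N=N^{3\sigma+\delta}\Big(4P_1h\;\overline{P_2h}\;JP_1(h_2\overline{h_1})+(P_1h)^2\,\overline{JP_2(h_1^2)}\Big).
$$
With $n_3=n_1+n_2$, Wick's formula gives
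$$
\E\,\Xi_N=iN^{3\sigma+\delta}\sum_{n_1,n_2}\chi_1\big(\tfrac{n_1}N\big)\chi_1\big(\tfrac{n_2}N\big)\chi_2\big(\tfrac{n_3}N\big)\Big(\frac{4\varphi(n_2)}{(n_1n_3)^{2\alpha}}-\frac{2\varphi(n_3)}{(n_1n_2)^{2\alpha}}\Big).
$$
Symmetrize in $n_1,n_2$ and recognize a Riemann sum. With $\xi_3=\xi_1+\xi_2$, we find that $\E\,\Xi_N$ tends to
$$
c_s=2i\iint\chi_1(\xi_1)\chi_1(\xi_2)\chi_2(\xi_3)\,\frac{\xi_1^{1+2s}+\xi_2^{1+2s}-\xi_3^{1+2s}}{(\xi_1\xi_2\xi_3)^{2\alpha}}\,d\xi_1d\xi_2 .
$$
Since $s\neq0$, the numerator has a constant sign and does not vanish. Hence $c_s\neq0$.

\subsection{The case $\sigma>0$}
Put $\beta=1$ if $\gamma=1$ and $\beta=0$ if $\gamma>1$. Define
$$
G(x)=\int_0^t\exp\Big(-i\beta\int_\tau^t(1+2u(\tau',x))\,d\tau'\Big)d\tau .
$$
\begin{proposition}\label{drift}
Let $R>0$. On the set of $u_0\in\W_t$ with $\sup_{[0,t]}\|u\|_{\C^{\sigma/2}}<R$, we have
$$
F_N(u(t))=Y_N-c_s\int\psi G\,dx+o(1),
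$$
where $Y_N$ tends weakly to $0$ in $L^2(\mu)$.
\end{proposition}
\begin{proof}
Let $y$ be the solution with data $u_0-h$. It is independent of $h$. Let $\Omega_N$ be the event that $y$ exists on $[0,t]$ and $\|y\|_{\C^{\sigma/2}}\leq R$ there. On our set, $\Omega_N$ holds for large $N$, and $y\to u$ in $C([0,t];\C^{\sigma'})$ for all $\sigma'<\sigma$.

Put $b=1+2y$ and write $u=y+w$, $w=w_1+w_2$, where
$$
\partial_\tau w_1+J(bw_1)=0,\quad w_1(0)=h,\qquad\partial_\tau w_2+J(bw_2+w^2)=0,\quad w_2(0)=0 .
$$
Note that $\partial_\tau w+J((1+y+u)w)=0$ and $\|h\|_{\C^\rho}\preceq N^{\rho-\sigma}$. Gronwall's lemma in $\C^\rho$, with $\rho>0$ arbitrarily small, gives
$$
\|w\|_\infty+\|w_1\|_\infty\preceq N^{-\sigma},\qquad\|w_2\|_\infty\preceq N^{-2\sigma}.
$$
We shall use the following kernel estimate, which also holds for $N^{\gamma-1}JP$ in place of $P$:
\begin{equation}\label{com}
\|P(fg)-fPg\|_\infty\lesssim N^{-\sigma'}\|f\|_{\C^{\sigma'}}\|g\|_\infty,\qquad0<\sigma'<\sigma .
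\end{equation}
We shall also use that, on functions with positive frequencies of size about $N$, the operator $J-i\beta$ has norm $\prec1$ in $L^\infty$.

\emph{Step 1: the linear part.} Let $\theta=\beta\int_0^\tau b$ and $V=2\operatorname{Re}(e^{-i\theta}(h_1+h_2))$. Then
$$
\partial_\tau V+J(bV)=2\operatorname{Re}\,(J-i\beta)\big(f(h_1+h_2)\big),\qquad f=be^{-i\theta},
$$
and $f$ is bounded in $\C^{\sigma'}$. Split $f$ at frequency $N/10$. For the low part, the product has positive frequencies of size about $N$. The high part has $\C^\rho$ norm $\preceq N^{\rho-\sigma}$. For small $\rho>0$, the right-hand side is thus $\prec N^{-\sigma}$ in $\C^\rho$. Gronwall's lemma and \eqref{com} yield
\begin{equation}\label{s1}
\|w_1-V\|_\infty\prec N^{-\sigma},\qquad\|PV-e^{-i\theta}Ph\|_\infty\prec N^{-\sigma}.
\end{equation}

\emph{Step 2: the background.} The kernel $\mathcal K$ of $P$ has mean zero, so
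$$
\big(P(y^2)-2yPy\big)(x)=\int\mathcal K(x-x')(y(x')-y(x))^2dx' .
$$
This is $O(N^{-2\sigma'})$. Applying $J$, localized at frequency $N$, we get
$$
\|\partial_\tau Py\|_\infty\lesssim\|Py\|_\infty+N^{1-\gamma-2\sigma'}.
$$
Since $Py(0)=0$, it follows that $\|Py\|_\infty\preceq N^{-\sigma-\delta}$.

\emph{Step 3: the quadratic part.} By \eqref{com},
$$
\|\partial_\tau Pw_2+bJPw_2+JP(w^2)\|_\infty\preceq N^{-2\sigma-\delta}.
$$
Since $\|JP(w^2)\|_\infty\preceq N^{-\sigma-\delta}$, Gronwall's lemma gives $\|Pw_2\|_\infty\preceq N^{-\sigma-\delta}$. We may then replace $JPw_2$ by $i\beta Pw_2$, and $w^2$ by $V^2$. Up to an error $\prec N^{-\sigma-\delta}$ in $L^\infty$,
\begin{equation}\label{s3}
Pw_2(t)=-\int_0^te^{-i(\theta(t)-\theta(\tau))}JP(V^2)(\tau)\,d\tau .
\end{equation}
By \eqref{com} and the choice of $\Lambda_1,\Lambda_2$, up to errors of the same size,
\begin{equation}\label{s3b}
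JP_1(V^2)=2JP_1(h_2\overline{h_1}),\qquad JP_2(V^2)=e^{-2i\theta}JP_2(h_1^2).
\end{equation}

\emph{Step 4: expansion of $F_N$.} Terms with at least two factors $y$ or $w_2$ are $\preceq N^{-\delta}$. Hence, at time $t$,
$$
F_N(u)=T(w_1,w_1,w_1)+3T(V,V,y)+3T(V,V,w_2)+o(1).
$$
Put $Y_N=\one_{\Omega_N}T(w_1,w_1,w_1)$. On $\Omega_N$, the linear map $h\mapsto w_1(t)$ depends only on $u_0-h$, and it is bounded on $L^2$ and $L^6$ by a constant depending only on $R$ and $t$. Conditionally on $u_0-h$, the variable $Y_N$ is odd in $h$, hence centred. By \eqref{V}, its conditional variance is $O(N^{2\delta-1})=O(1)$. Thus $Y_N$ tends weakly to $0$.

By \eqref{s1}, the second term equals
$$
N^{3\sigma+\delta}\int\psi\Big(e^{-2i\theta}(P_1h)^2\overline{P_2y}+2P_1y\,P_1h\,\overline{P_2h}\Big)dx+o(1).
$$
This quadratic form in $h$ is conditionally centred. By Step 2 and \eqref{V} it is $\preceq N^{-1/2}$.

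By \eqref{s1}, \eqref{s3} and \eqref{s3b}, the third term equals
$$
-\int\psi\,G_y\,\Xi_N\,dx+o(1),\qquad G_y=\int_0^te^{-i(\theta(t)-\theta(\tau))}d\tau .
$$
The function $G_y$ is independent of $h$, bounded by $t$, and converges uniformly to $G$. By \eqref{V} with $d=4$ and $B\lesssim N^{4\sigma}$, we may replace $\Xi_N$ by its mean. This completes the proof.
\end{proof}

If $\gamma>1$, then $G=t$. We take $\psi=1$, and Lemma~\ref{crit} concludes.

If $\gamma=1$, we must choose $\psi$ so that $f(u_0)=\int\psi G$ is almost surely nonzero. Let $X$ be the closure in $\C^{\sigma/2}$ of the real zero mean trigonometric polynomials; it has full measure. The set $\W_t$ is open in $X$, and it contains these polynomials by \cite{ASB}. It is therefore connected, and $f$ is real analytic on it.

Suppose that $f$ vanishes on a set of positive measure. By repeated use of Lemma~\ref{zero}, all derivatives of $f$ vanish at some point, and so $f\equiv0$. It remains to exclude this by the choice of $\psi$.

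If $t\notin2\pi\Z$, take $\psi=1$, for which $f(0)=\int_0^te^{-i\tau}d\tau\neq0$. If $t\in2\pi\Z$, take $\psi=e^{-inx}$. The derivative of $f$ at $0$ in the direction $2\cos nx$ is
$$
-2i\int_0^te^{i\tau}\int_\tau^te^{-i\varphi(n)\tau'}d\tau'd\tau=-2\int_0^te^{-i\varphi(n)\tau}(e^{i\tau}-1)\,d\tau .
$$
It tends to $-2t$ as $n\to\infty$, so a large $n$ will do. Lemma~\ref{crit} concludes again.

\subsection{The case $\sigma\leq0$}
Now $\gamma>1$. We take $\psi=1$ and write $u=z+v$ as in \eqref{duh}. On $\W_t$, the function $v$ is bounded in $\C^\rho$ for every $\rho<\sigma+\delta$. Hence $\|Pv\|_\infty\preceq N^{-\sigma-\delta}$. Also $\|Ph\|_\infty\preceq N^{-\sigma}$ and $\|P(z-h)\|_\infty\prec N^{-\sigma}$.

We have $\partial_\tau Pv=-JPv-JP(u^2)$, with $\|JPv\|_\infty\prec N^{-\sigma-\delta}$. Therefore
\begin{equation}\label{neg}
F_N(u(t))=F_N(z(t))-3\int_0^tT\big(h,h,J(z^2+2zv+v^2)\big)\,d\tau+o(1).
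\end{equation}
The first term tends weakly to $0$, for the same reason as $F_N$. We treat the three parts of the integral in turn, using $|T(h,h,Jf)|\preceq N^{2\sigma}\|Pf\|_\infty$.

Since $v^2$ is bounded in $\C^\rho$ with $\rho>0$, its contribution is $o(1)$.

For $zv$, put $M=N^{1/4}$. The function $(1-\zeta_M)v$ has norm $\prec1$ in $\C^{\rho'}$ when $-\sigma<\rho'<\sigma+\delta$. Hence $\|P(z(1-\zeta_M)v)\|_\infty\prec N^{-\sigma}$, and this part contributes $o(1)$. The function $\zeta_Mv$ is a combination, with bounded coefficients, of $O(M)$ functions $e=\cos kx$ or $\sin kx$ with $k\leq M$. Each $T(h,h,J(ez))$ is a sum of $O(N^2)$ products of three gaussians $g_n$, with coefficients $O(N^{4\sigma-3\alpha})$. Their three frequencies have size about $N$ and add up to $\pm k$, so no two are opposite. Its $L^2(\mu)$ norm is thus $O(N^{\sigma-1/2})$, and this part contributes $o(1)$ as well.

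Finally, $3T(h,h,J(z^2))$ is $N^{4\sigma}$ times a sum of products $\hat u_0(n_1)\cdots\hat u_0(n_4)$ with bounded coefficients. Here $\sum n_j=0$ and $|n_1|\sim|n_2|\sim|n_3+n_4|\sim N$. By \eqref{conv}, its component in the fourth Wiener chaos has variance
$$
O\big(N^{8\sigma}N^{2-4\alpha}N^{-1-4\sigma+\eps}\big)=O(N^{-1+\eps}).
$$
A contraction must pair one of $n_1,n_2$ with one of $n_3,n_4$, and the other two frequencies are then opposite. So the component in the second chaos has variance $O(N^{8\sigma}N^{2-4\alpha}N^{1-4\alpha})=O(N^{-1})$. The mean is the sum giving $\E\,\Xi_N$, with additional factors $1+O(N^{1-\gamma})$ coming from $S(\tau)$. Hence $3T(h,h,J(z^2))\to c_s$ in $L^2(\mu)$, uniformly in $\tau$.

Now \eqref{neg} reads $F_N(u(t))=F_N(z(t))-tc_s+o(1)$. Lemma~\ref{crit} completes the proof of Theorem~\ref{main}.

\section{Singularity below the dispersion threshold}\label{sing2}
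We prove Theorem~\ref{weak}(2). Here $\gamma\leq1/2$ and $\sigma>3/2-\gamma\geq1$.

\subsection{H\"older regularity of the solution}
The Sobolev embedding does not show that $u$ is Lipschitz, but randomness does.
\begin{lemma}\label{holder}
For almost every $u_0\in\W_t$ and all $\sigma'<\sigma$, we have $u\in L^1([0,t];\C^{\sigma'})$.
\end{lemma}
\begin{proof}
Fix $3/2-\gamma<r<\sigma$, and let $q=\frac12+2\eps\leq r+\gamma-1$ with $\eps>0$ small. Let $y$ be the solution with data $\pi_Nu_0$. Let $\Omega_N$ be the event that it exists on $[0,t]$ with $\|y\|_{H^r}\leq R$. For almost every $u_0\in\W_t$ there is $R$ such that $\Omega_N$ holds for all large $N$.

Put $w=u-y$, and let $w_1$ solve $\partial_\tau w_1+J((1+2y)w_1)=0$ with data $(1-\pi_N)u_0$. On $\Omega_N$ the propagator is bounded on $H^q$, and $H^{q-\eps}\subset L^\infty$. Conditionally on $\pi_Nu_0$, the variable $|D|^\eps w_1(\tau,x)$ is therefore a centred gaussian of variance $O(N^{2q-2\alpha})$. The embedding $W^{\eps,p}\subset L^\infty$, for $p$ large, gives
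$$
\E\big(\one_{\Omega_N}\|w_1(\tau)\|_\infty\big)\lesssim N^{-\sigma+2\eps}.
$$
Since $w$ is bounded in $H^r$, Duhamel's formula gives
$$
\|(w-w_1)(\tau)\|_\infty\lesssim\int_0^\tau\|w^2\|_{H^{q+1-\gamma}}\lesssim\int_0^\tau\|w\|_\infty .
$$
By Gronwall's lemma and the Borel--Cantelli lemma, almost surely $\|u-y\|_{L^1L^\infty}\lesssim N^{-\sigma+3\eps}$ for large $N$.

On the other hand, \eqref{en1} gives $\|y\|_{H^{q'}}\lesssim N^{q'-r}$ for every $q'\geq r$. Let $\Delta_L$ be a Littlewood--Paley projector and choose $N\sim L^{1-\eps}$. Then
$$
\|\Delta_Lu\|_{L^1L^\infty}\lesssim N^{-\sigma+3\eps}+L^{1/2-q'}N^{q'-r}.
$$
Take $\eps$ small and then $q'$ large.
\end{proof}

\subsection{A quadratic observable}
For $\chi\in C_0^\infty((\frac12,2))$ and real $w$, set
$$
I(\psi,\chi;w)=\int\psi\,w\,\chi(D/N)w\,dx,\qquad\chi^\flat=(1-\gamma)\xi^{-\gamma}\chi,\qquad\chi^\sharp=(\xi^{1-\gamma}\chi)' .
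$$
Let $\Pi$ be the projector on the frequencies $N/4\leq|n|\leq4N$, and let $M=N^{\gamma/5}$.

\begin{lemma}\label{ego}
Let $b\in L^1([0,t];\C^{1+\eta})$ be real, with $0<\eta<1$, and put $b_N=\zeta_{N/100}b$. Let $w$, which may depend on $N$, satisfy
$$
\partial_\tau w+J(b_Nw)=f,\qquad\|\Pi w\|_{L^2}\preceq N^{-a},\qquad\|\Pi f\|_{L^1L^2}\prec N^{-a-\gamma}.
$$
Put $\theta=\zeta_M\int_0^tb\,d\tau$ and fix $\psi=e^{ikx}$. Then, up to an error $\prec N^{-2a}$,
$$
N^\gamma\big(I(\psi,\chi;w(t))-I(\psi,\chi;w(0))\big)=I(\psi'\theta,\chi^\flat;w(0))-I(\psi\theta',\chi^\sharp;w(0)).
$$
\end{lemma}
\begin{proof}
At first we allow any $|k|\leq2M$. Let $B=\psi\chi(D/N)$. Up to terms bounded by $C\|\Pi f\|_{L^2}\|\Pi w\|_{L^2}$,
$$
\frac d{d\tau}I(\psi,\chi;w)=\langle(b_NJB-BJb_N)w,w\rangle ,
$$
and only $\Pi w$ enters this expression. Put $m(\xi)=\varphi(\xi)\chi(\xi/N)$. Taylor's formula in the kernel of $m(D)$ gives, as operators on $L^2$,
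$$
m(D)b_N=b_Nm(D)-ib_N'm'(D)+O\big(N^{-\gamma-\eta}\|b\|_{\C^{1+\eta}}\big).
$$
Similarly,
$$
\varphi(D)B=\psi m(D)-i\psi'\varphi'(D)\chi(D/N)+O(M^2N^{-1-\gamma}).
$$
The two terms $i\psi b_Nm(D)$ cancel. Moreover, up to $O(N^{-2\gamma})$, the symbols $\varphi'(\xi)\chi(\xi/N)$ and $m'(\xi)$ equal $N^{-\gamma}\chi^\flat(\xi/N)$ and $N^{-\gamma}\chi^\sharp(\xi/N)$. Hence
\begin{equation}\label{dI}
N^\gamma\frac d{d\tau}I(\psi,\chi;w)=I(\psi'b_N,\chi^\flat;w)-I(\psi b_N',\chi^\sharp;w)+E,
\end{equation}
with $\|E\|_{L^1([0,t])}\prec N^{-2a}$ uniformly in $|k|\leq2M$. In particular,
\begin{equation}\label{frozen}
|I(e^{ikx},\chi;w(\tau))-I(e^{ikx},\chi;w(0))|\preceq MN^{-\gamma-2a},\qquad|k|\leq2M .
\end{equation}

Now fix $k$ and integrate \eqref{dI} in time. Replacing $b_N$ by $\zeta_Mb$ costs $\preceq M^{-\eta}N^{-2a}$. Expand $\zeta_Mb$ in Fourier series, and apply \eqref{frozen} to $\chi^\flat$ and $\chi^\sharp$. We see that replacing $w(\tau)$ by $w(0)$ costs $\preceq M^3N^{-\gamma-2a}$. Both errors are $\prec N^{-2a}$.
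\end{proof}

We apply the lemma to $w=u$, with $b=1+2u$ and $a=\sigma$. By Lemma~\ref{holder}, $b$ has the required regularity. With $u^{hi}=(1-\zeta_{N/100})u$, we have $\Pi f=-\Pi J((u^{hi})^2)$. Since $\sigma>1$,
$$
\|\Pi f\|_{L^1L^2}\lesssim N^{1-\gamma}\|u^{hi}\|_{L^1L^\infty}\|u^{hi}\|_{L^\infty L^2}\preceq N^{1-\gamma-2\sigma}\prec N^{-\sigma-\gamma}.
$$

For $|j|\leq2M$, a direct computation of mean and variance gives, in $L^2(\mu)$,
\begin{equation}\label{lln}
N^{2\sigma}I(e^{ijx},\chi;u_0)=\one_{j=0}\int\chi(\xi)\xi^{-2\alpha}d\xi+O(N^{-1/2}).
\end{equation}
Take $\chi\geq0$ with $\chi(1)=1$. Let $\psi=e^{ikx}$ with $k\neq0$, and set $F_N=N^{2\sigma+\gamma}I(\psi,\chi;\cdot)$. This function is centred, involves only frequencies of size about $N$, and has $L^2(\mu)$ norm $O(N^{\gamma-1/2})=O(1)$. So it tends weakly to $0$.

Put $\Theta(u_0)=\int_0^tu\,d\tau$. We combine Lemma~\ref{ego} with \eqref{lln}, using $M^2N^{-1/2}\to0$ and
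$$
\int(\chi^\flat+\chi^\sharp)\xi^{-2\alpha}d\xi=(1+2s)\int\chi\,\xi^{-\gamma-2\alpha}d\xi=:c'>0 .
$$
This gives
$$
F_N(u(t))=F_N(u_0)+2ikc'\,\widehat\Theta(-k)+o(1).
$$
Apply Lemma~\ref{crit} for each $k\neq0$. It shows that the image of the restriction of $\mu$ to $\{\Theta\neq0\}$ is singular.

\subsection{End of the proof}
It remains to show that $Z=\{u_0\in\W_t:\Theta(u_0)=0\}$ is a null set.

Let $U(\tau)$ be the propagator of $\partial_\tau w+J((1+2u)w)=0$. It is the derivative of the flow in each trigonometric direction $e$. Indeed, by Lemma~\ref{hyp}, the difference $w=\Phi(\cdot)(u_0+\lambda e)-u$ is $O(\lambda)$ in $H^{r+\gamma-1}\subset L^\infty$, and it tends to $0$ in $H^{1-\gamma}$ as $\lambda\to0$. Hence $\|w-\lambda Ue\|_{L^2}\lesssim\sup\|w^2\|_{H^{1-\gamma}}=o(\lambda)$.

By Lemma~\ref{zero} and density, for almost every $u_0\in Z$ the operator $\int_0^tU(\tau)d\tau$ vanishes on zero mean $L^2$ functions. Since $\partial_\tau u(\tau)=U(\tau)\partial_\tau u(0)$, this gives $\Phi(t)u_0=u_0$. Lemma~\ref{zero}, applied to $\Phi(t)-{\rm Id}$, now shows that $U(t)={\rm Id}$ almost everywhere on $Z$.

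Suppose that $\mu(Z)>0$. Pick $u_0\in Z$ for which $U(t)={\rm Id}$ and the conclusion of Lemma~\ref{holder} holds. Apply Lemma~\ref{ego} with $b=1+2u$, $a=0$, $\psi=e^{ix}$ and
$$
w(\tau)=U(\tau)\big(2\cos Nx+2\cos(N+1)x\big).
$$
Its hypotheses hold, because $w$ is bounded in $L^2$ and $f=-J((b-b_N)w)$ satisfies $\|\Pi f\|_{L^1L^2}\lesssim N^{-\gamma-\eta}$. The left-hand side of its conclusion vanishes, since $w(t)=w(0)$. As $\theta\equiv t$, the right-hand side equals $it\chi^\flat(1)=it(1-\gamma)\neq0$. This is a contradiction for large $N$, and Theorem~\ref{weak} is proved.

\section{Final remarks}
We do not prove global existence when $\gamma<1$, nor in the range of Theorem~\ref{main}(2). In these cases the theorems describe the transport of $\mu_s$ restricted to $\W_t$. They apply to the whole measure whenever the flow is almost surely global.

Two regions are left out because we have not constructed a flow there. The first is $\max(\frac14,\frac32-\gamma)<\alpha\leq\frac{5-2\gamma}6$ with $1<\gamma<7/4$. It seems to require expansions of higher order, and we expect singularity. The second is $\gamma<1$, $\alpha\leq2-\gamma$. There the dispersion relation is unbounded, and oscillations in time may move the threshold.

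\end{document}
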